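\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=1.3in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\DeclareMathOperator{\Law}{Law}
\newcommand{\E}{\mathsf{E}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathcal C}
\newcommand{\ind}{\mathbf 1}

\title{A short proof of the characterisation\\ of the SLE tip density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

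\begin{abstract}
Butkovsky, Margarint and Yuan proved that the tip of chordal SLE at capacity time one has a smooth density, that no other probability density solves the associated PDE, and that the density is positive exactly on the strip of height two. We give a short proof of this theorem for all $\kappa>0$. Uniqueness, positivity and the absence of mass on the real line are all deduced from one supermartingale inequality for the forward Loewner flow.
\end{abstract}

\section{Introduction}

Chordal SLE$_\kappa$ \cite{Sch} is the random curve $\gamma$ in the closed upper half-plane obtained by driving the Loewner equation with a Brownian motion of speed $\kappa$. Its existence was established in \cite{RS} for $\kappa\ne8$ and in \cite{LSW} for $\kappa=8$. The geometry of the curve near its tip is the subject of \cite{VL,Zhan16}, and the distribution of the argument of the tip was approached through a random time change in \cite{LMN}.

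The law of the tip at a deterministic time was characterised by Butkovsky, Margarint and Yuan \cite[Theorem~2.1]{BMY}: its density is the only probability solution of a degenerate Fokker--Planck--Kolmogorov equation with singular drift. Theirs is the only proof we know of. They turn the reverse Loewner flow into a diffusion for which the law of the tip is stationary. They then prove the strong Feller property, by regularising the drift and applying a probabilistic version of H\"ormander's theorem, and combine it with a support lemma and ergodic decomposition to exclude other invariant measures. To pass from invariant measures to solutions of the PDE, they use a Lyapunov function and the superposition principle of \cite{BRS}. Positivity comes from a maximum principle for degenerate elliptic equations and parabolic Harnack inequalities. The fact that $\PP(\gamma_1\in\R)=0$ is a further input, taken from earlier work such as \cite[Corollary~5.3]{Zhan19}.

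In this article we replace these steps by one observation. Any non-negative solution of the PDE, evaluated along the \emph{forward} Loewner flow and multiplied by the Jacobian of that flow, gives a non-negative local martingale. If the solution has integral one, the resulting supermartingale inequality compares two probability densities, which must then coincide. A limit in this identity shows that the solution is the density of $\gamma_1$. This proves uniqueness and $\PP(\gamma_1\in\R)=0$ together, and the same inequality gives positivity. Beyond standard stochastic calculus and Loewner theory, we use only the existence of the SLE curve and H\"ormander's classical hypoellipticity theorem. Both are also used in \cite{BMY}.

Several ingredients are borrowed. The derivation of the PDE from the reverse flow and scaling, and the bracket computation giving smoothness, follow \cite{BMY} in shortened form; see also \cite[Section~5]{Zhan26} for a related equation. Local martingales of the form $|g_t'(z)|^pF(g_t(z)-\sqrt\kappa B_t)$ appear in \cite{RS} and were integrated against area in \cite{LS}. The closest to ours is the one with $p=2$ used by Zhan \cite{Zhan19} for the occupation measure in capacity time; ours is a time-dependent variant. It is classical that a subinvariant probability measure of a conservative Markov process is invariant; see \cite[Chapter~5]{BKRS} for this circle of ideas in the elliptic case. Finally, obtaining positivity from a martingale and a controlled path is the method of Stroock and Varadhan \cite{SV}. A control argument also occurs in \cite[Lemma~3.4]{BMY}, for a different purpose.

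Section~\ref{S:results} contains the theorem and the key inequality, and Section~\ref{S:proofs} contains the proofs. We do not revisit the applications of the theorem given in \cite[Theorem~2.2]{BMY}.

\section{Main results}\label{S:results}

We identify $z=x+iy$ with $(x,y)$, and write $\HH=\{y>0\}$ and $z\cdot\nabla=x\partial_x+y\partial_y$. Let $\kappa>0$ and $W=\sqrt\kappa B$, where $B$ is a standard Brownian motion. For $z\in\HH$ let $Z_t=Z_t(z)$ solve the centred Loewner equation
\begin{equation}\label{forward}
Z_t=z+\int_0^t\frac{2}{Z_r}\,dr-W_t,\qquad 0\le t<T_z,
\end{equation}
where $T_z$ is the lifetime of the solution in $\HH$. The map $g_t(z):=Z_t(z)+W_t$ is a conformal bijection from $H_t:=\{z\in\HH:T_z>t\}$ onto $\HH$, and $g_t(z)=z+2t/z+O(|z|^{-2})$ at infinity. Let $f_t\colon\HH\to H_t$ be the inverse of $z\mapsto Z_t(z)$.

The SLE$_\kappa$ curve is defined by
\begin{equation}\label{trace}
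\gamma_t:=\lim_{w\to0,\ w\in\HH}f_t(w).
\end{equation}
By \cite[Theorem~5.1]{RS} and \cite[Theorem~4.7]{LSW}, almost surely this limit exists for all $t\ge0$, it is continuous in $t$, and $H_t$ is the unbounded component of $\HH\setminus\gamma[0,t]$. Brownian scaling gives $\Law(\gamma_t)=\Law(\sqrt t\,\gamma_1)$.

We prove the following theorem, which is \cite[Theorem~2.1]{BMY}.

\begin{theorem}\label{T:main}
The law of $\gamma_1$ has a density $\psi\in\CC^\infty(\HH)$, and $\psi$ is the only probability density on $\HH$ that solves
\begin{equation}\label{PDE}
\frac\kappa2\partial^2_{xx}\psi+\Bigl(\frac x2+\frac{2x}{|z|^2}\Bigr)\partial_x\psi
+\Bigl(\frac y2-\frac{2y}{|z|^2}\Bigr)\partial_y\psi
+\Bigl(1+\frac{4(y^2-x^2)}{|z|^4}\Bigr)\psi=0.
\end{equation}
Moreover, $\psi(x,y)>0$ if $0<y<2$, $\psi(x,y)=0$ if $y\ge2$, and $\psi$ is even in $x$.
\end{theorem}

\begin{remark}
Uniqueness holds among all probability measures on $\HH$ that solve \eqref{PDE} in the sense of distributions. No moment or boundary condition is imposed.
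\end{remark}

For a function $\rho$ on $\HH$ and $s>0$, put
\[
\rho_s(z):=s^{-1}\rho(z/\sqrt s).
\]
If a random variable $\xi$ has density $\rho$, then $\sqrt s\,\xi$ has density $\rho_s$. The proof of the theorem rests on the following inequality.

\begin{lemma}\label{L:main}
Let $\rho\ge0$ be a smooth solution of \eqref{PDE} in $\HH$. Then for all $s,t>0$ and $z\in\HH$,
\begin{equation}\label{key}
\rho_{s+t}(z)\ge\E\bigl[\ind_{\{T_z>t\}}\,|g_t'(z)|^2\,\rho_s(Z_t(z))\bigr].
\end{equation}
\end{lemma}

\section{Proofs}\label{S:proofs}

We use the following operator and its formal adjoint:
\begin{align*}
A&:=\frac\kappa2\partial^2_{xx}-\frac{2x}{|z|^2}\partial_x+\frac{2y}{|z|^2}\partial_y,\\
A^*&\phantom{:}=\frac\kappa2\partial^2_{xx}+\frac{2x}{|z|^2}\partial_x-\frac{2y}{|z|^2}\partial_y+\frac{4(y^2-x^2)}{|z|^4}.
\end{align*}
Equation \eqref{PDE} reads $A^*\psi+\psi+\frac12z\cdot\nabla\psi=0$. A finite measure $\mu$ on $\HH$ therefore solves it in the sense of distributions if and only if
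\begin{equation}\label{weak}
\int_\HH\bigl(A\varphi-\tfrac12z\cdot\nabla\varphi\bigr)\,d\mu=0\qquad\text{for all }\varphi\in\CC_c^\infty(\HH).
\end{equation}

\subsection{Proof of Lemma~\ref{L:main} and two corollaries}

\begin{proof}[Proof of Lemma~\ref{L:main}]
By \eqref{PDE} and the homogeneity of $A^*$,
\begin{equation}\label{selfsimilar}
\partial_s\rho_s(z)=-s^{-2}\bigl(\rho+\tfrac12z\cdot\nabla\rho\bigr)(z/\sqrt s)
=s^{-2}(A^*\rho)(z/\sqrt s)=A^*\rho_s(z).
\end{equation}
Fix $s,t,z$. For $r\le t$ with $r<T_z$, set $J_r:=|g_r'(z)|^2$ and $M_r:=J_r\,\rho_{s+t-r}(Z_r)$. Differentiating \eqref{forward} in $z$ gives $\partial_rg_r'(z)=-2g_r'(z)/Z_r^2$, so that
\[
dJ_r=-4\Re(Z_r^{-2})\,J_r\,dr.
\]
Now $-4\Re(z^{-2})$ is the zeroth-order coefficient of $A^*$, and the other three terms of $A^*$ form the generator of $Z$. Hence It\^o's formula gives
\[
dM_r=J_r\,(A^*\rho_u-\partial_u\rho_u)(Z_r)\,dr-J_r\,\partial_x\rho_u(Z_r)\,dW_r,\qquad u=s+t-r,
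\]
and the drift vanishes by \eqref{selfsimilar}.

For large $n$, let $\tau_n$ be the exit time of $Z$ from $\{w:\Im w>1/n,\ |w|<n\}$. The stochastic integrand is bounded up to time $t\wedge\tau_n$. Since $M\ge0$, it follows that
\[
\rho_{s+t}(z)=M_0=\E M_{t\wedge\tau_n}\ge\E\bigl[\ind_{\{\tau_n>t\}}M_t\bigr].
\]
The events $\{\tau_n>t\}$ increase to $\{T_z>t\}$, and monotone convergence yields \eqref{key}.
\end{proof}

\begin{corollary}\label{C:unique}
If a smooth probability density $\rho$ on $\HH$ solves \eqref{PDE}, then $\gamma_1$ has density $\rho$.
\end{corollary}

\begin{proof}
Let $\xi$ have density $\rho$ and be independent of $B$. By the change of variables formula, the conditional density of $f_1(\sqrt s\,\xi)$ given $B$ is
\[
z\mapsto\ind_{\{T_z>1\}}\,|g_1'(z)|^2\,\rho_s(Z_1(z)).
\]
Thus, for $t=1$, the right-hand side of \eqref{key} is the density of $f_1(\sqrt s\,\xi)$. The left-hand side is the density of $\sqrt{1+s}\,\xi$. Both have integral one, so the inequality is an equality for almost every $z$. In other words,
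\[
\Law\bigl(\sqrt{1+s}\,\xi\bigr)=\Law\bigl(f_1(\sqrt s\,\xi)\bigr),\qquad s>0.
\]
Letting $s\to0$ and using \eqref{trace}, we obtain $\Law(\xi)=\Law(\gamma_1)$ as measures on $\mathbb C$.
\end{proof}

For the second corollary we steer the flow by prescribing its argument. This is convenient because the imaginary part of \eqref{forward} says that
\begin{equation}\label{height}
\partial_r(\Im Z_r)^2=-4\sin^2(\arg Z_r).
\end{equation}

\begin{corollary}\label{C:positive}
Let $\rho\ge0$ be a smooth solution of \eqref{PDE} that is not identically zero. Then $\rho(z)>0$ whenever $0<\Im z<2$.
\end{corollary}

\begin{proof}
Fix such a point $z$, and a point $w\in\HH$ with $\rho(w)>0$. Choose $t\in(0,1)$ so close to $1$ that
\[
a:=(\Im z)^2-(1-t)(\Im w)^2\in(0,4t).
\]
We construct a driving function that brings $z$ to $\sqrt{1-t}\,w$ at time $t$.

The continuous paths $\theta\colon[0,t]\to(0,\pi)$ from $\arg z$ to $\arg w$ form a convex set. On this set, $4\int_0^t\sin^2\theta_r\,dr$ comes arbitrarily close to $0$ and to $4t$: keep $\theta$ near $0$, respectively near $\pi/2$, most of the time. By the intermediate value theorem, it equals $a$ for some $\theta$. Define
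\[
y_r:=\Bigl((\Im z)^2-4\int_0^r\sin^2\theta_u\,du\Bigr)^{1/2},\qquad
\zeta_r:=y_r(\cot\theta_r+i),\qquad r\in[0,t].
\]
Then $\zeta_0=z$, $\zeta_t=\sqrt{1-t}\,w$, $y_r\ge y_t>0$, and $\partial_ry_r=-2\sin^2\theta_r/y_r=\Im(2/\zeta_r)$. Therefore the continuous function
\[
U_r:=z+\int_0^r\frac2{\zeta_u}\,du-\zeta_r
\]
is real-valued and starts at $0$, and $\zeta$ solves \eqref{forward} with $U$ in place of $W$.

For every $\delta>0$, the event $\{\sup_{[0,t]}|W-U|<\delta\}$ has positive probability, because Wiener measure has full support. The function $v\mapsto2/v$ is Lipschitz on $\{\Im v\ge y_t/2\}$, with constant $C=8/y_t^2$. On this event, Gronwall's inequality thus gives $|Z_r-\zeta_r|\le\delta e^{C}$ for $r\le t$, as long as $\Im Z_r\ge y_t/2$. If $\delta e^C<y_t/2$, this bound keeps $\Im Z_r$ above $y_t/2$, so that $T_z>t$ and
\[
|Z_t-\sqrt{1-t}\,w|\le\delta e^C.
\]
For small $\delta$ this implies $\rho_{1-t}(Z_t)>0$. Now \eqref{key} with $s=1-t$ gives $\rho(z)>0$.
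\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}

To apply the corollaries, we need one non-zero, non-negative, integrable smooth solution. The next two lemmas provide it.

\begin{lemma}\label{L:weak}
The restriction $\mu$ of $\Law(\gamma_1)$ to $\HH$ is non-zero and satisfies \eqref{weak}.
\end{lemma}

\begin{proof}
Suppose that $\mu=0$. By scaling, almost surely $\gamma_t\in\R$ for all rational $t$, and by continuity for all $t$. Then $H_1=\HH$, so $g_1$ is an automorphism of $\HH$ fixing infinity, and hence is affine. This contradicts $g_1(z)=z+2/z+O(|z|^{-2})$.

To prove \eqref{weak}, take $w\in\HH$ and consider the reverse Loewner equation
\begin{equation}\label{reverse}
R_r=w-\int_0^r\frac2{R_u}\,du+W_r.
\end{equation}
It has a unique global solution for every continuous driving function, since $\Im R$ increases and the drift is bounded and Lipschitz on $\{\Im z\ge\Im w\}$. For fixed $t$, equation \eqref{forward} shows that the path $r\mapsto Z_{t-r}(f_t(w))$, $r\in[0,t]$, solves \eqref{reverse} with the driving function $r\mapsto W_t-W_{t-r}$. This driving function has the same law as $W$ on $[0,t]$, and the path ends at $f_t(w)$. Hence $\Law(R_t)=\Law(f_t(w))$ for every $t$.

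Let $\varphi\in\CC_c^\infty(\HH)$. Extended by zero, $\varphi$, $A\varphi$ and $z\cdot\nabla\varphi$ are bounded continuous functions on $\mathbb C$. The generator of $R$ is $A$, so It\^o's formula gives
\[
\E\,\varphi(f_t(w))=\varphi(w)+\int_0^t\E\,(A\varphi)(f_r(w))\,dr.
\]
Let $w\to0$. By \eqref{trace}, bounded convergence and scaling,
\[
\E\,\varphi(\sqrt t\,\gamma_1)=\int_0^t\E\,(A\varphi)(\sqrt r\,\gamma_1)\,dr.
\]
Differentiating at $t=1$, we get $\frac12\E\,(z\cdot\nabla\varphi)(\gamma_1)=\E\,(A\varphi)(\gamma_1)$, which is \eqref{weak}.
\end{proof}

\begin{lemma}\label{L:smooth}
Every distributional solution of \eqref{PDE} in $\HH$ is a smooth function.
\end{lemma}

\begin{proof}
We use the following case of H\"ormander's theorem \cite[Theorem~1.1]{Hor}. Let $V_0,V_1$ be smooth real vector fields and $c$ a smooth function on an open subset of $\R^2$. If $V_0$, $V_1$ and their iterated Lie brackets span $\R^2$ at every point, then every distribution $u$ with $(V_1^2+V_0+c)u=0$ is smooth.

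Equation \eqref{PDE} has this form with $V_1=\sqrt{\kappa/2}\,\partial_x$, and the $\partial_y$-component of $V_0$ is $b=y/2-2y/|z|^2$. The $\partial_y$-components of $[\partial_x,V_0]$ and $[\partial_x,[\partial_x,V_0]]$ are $\partial_xb$ and $\partial^2_{xx}b$. We have $\partial_xb=4xy/|z|^4\ne0$ if $x\ne0$, and $\partial^2_{xx}b=4/y^3\ne0$ if $x=0$. So at each point of $\HH$, one of these two brackets together with $V_1$ spans $\R^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Lemmas~\ref{L:weak} and~\ref{L:smooth}, the probability measure $\mu/\mu(\HH)$ has a smooth density $\psi$ that solves \eqref{PDE}. By Corollary~\ref{C:unique}, $\psi$ is the density of $\gamma_1$; in particular, $\mu(\HH)=1$. Any other probability solution is smooth by Lemma~\ref{L:smooth}, so it too is the density of $\gamma_1$ by Corollary~\ref{C:unique}. This proves uniqueness. Since $\psi(-x,y)$ is also a probability solution, $\psi$ is even in $x$.

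Corollary~\ref{C:positive} shows that $\psi>0$ on $\R\times(0,2)$. Finally, integrating \eqref{height} over $[0,1]$ with $z=f_1(w)$ gives $(\Im f_1(w))^2\le(\Im w)^2+4$. Letting $w\to0$, we get $\Im\gamma_1\le2$. As $\psi$ is continuous, it vanishes on $\R\times[2,\infty)$.
\end{proof}

\end{document}
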